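\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,tmargin=3.5cm,bmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ql}{{\mathbb{Q}_\ell}}
\newcommand{\Zl}{{\mathbb{Z}_\ell}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frD}{\mathfrak{D}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rec}{rec}
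\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title[Galois-Gauss sums and weak ramification]{On Galois-Gauss sums and weak ramification:\\
a direct proof of a theorem of\\ Bley, Burns and Hahn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the fact that a homomorphism of algebraic groups has closed image to obtain a criterion for a function on characters to be the determinant of a unit of an $\ell$-adic group ring. We then apply the criterion to give a short proof, in full generality, of the theorem of Bley, Burns and Hahn on the metric and hermitian structures of the square root of the inverse different.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article has two aims. The first is to prove an algebraic criterion for a function on the characters of a finite group to be the determinant of a unit of an $\ell$-adic group ring. The second is to use it to simplify the proof of the main theorem of Bley, Burns and Hahn in \cite{BBH}.

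To describe that theorem, let $L/K$ be a weakly ramified Galois extension of number fields of odd degree, with group $G$. By work of Erez \cite{Erez}, the square root $\calA_{L/K}$ of the inverse different is a locally free $\calO_K[G]$-module. In \cite{BBH} this module is compared with Galois-Gauss sums, twisted by the second Adams operator, by means of an element $\fra_{L/K}$ of the relative group $K_0(\ZZ[G],\QQ^c[G])$.

The theorem, recalled below as Theorem \ref{main}, says that $\fra_{L/K}$ is rational, has finite order and is supported at the residue characteristics of the wildly ramified places. It also expresses the metric, hermitian and projective classes of $\calA_{L/K}$ in terms of $\fra_{L/K}$.

The original proof has four stages after the verification of rationality. The element is shown to be compatible with restriction and coinflation. It is decomposed into local elements by using Breuning's work on equivariant epsilon constants \cite{BreuPhd, Breuning}. The tame local elements are shown to vanish by quoting Erez \cite{Erez}. Lastly, a criterion of Burns \cite{Burns} for an element to be torsion is applied. Kuang \cite{Kuang} has since extended this method to extensions of even degree, and we know of no essentially different proof.

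Most of the arithmetic in that argument lies inside the quoted results. These rest on the theorems about tame local Galois-Gauss sums that Taylor established in his proof of Fr\"ohlich's Conjecture \cite{Taylor81}.

We use none of these results about Gauss sums, and we need neither functoriality, nor local relative elements, nor the torsion criterion. Instead we write the $\ell$-component of $\fra_{L/K}$ as the quotient of a norm resolvent by a Gauss sum and examine its local factors directly.

The serious case is that of a tame Gauss sum at a place not above $\ell$, when $\ell$ divides the ramification index. To show that this is a group determinant amounts to proving a system of congruences. We never have to write these down. The Gauss sum is the leading coefficient of the determinant of an Euler product over the group ring, and such a leading coefficient is itself a determinant because, modulo any power of $\ell$, determinants form a Zariski closed subgroup (Proposition \ref{leading}).

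At places above $\ell$ one only has to compare valuations. For tame characters this is done by Stickelberger's theorem. For wild characters a symmetry argument shows that both valuations are zero.

Besides the standard descriptions of the groups involved and textbook properties of Gauss sums, we quote two theorems, both of which are also used in \cite{BBH}. One is Erez's theorem on local freeness, without which $\fra_{L/K}$ is not defined. The other is Taylor's Fixed Point Theorem, which is a statement about group rings alone. From \cite{BBH} we take only definitions.

Several ingredients have a history. Comparing resolvents with Gauss sums over tame coefficient rings, and then descending, is the method of Fr\"ohlich and Taylor \cite{Frohlich, Taylor81}, adapted to $\calA_{L/K}$ by Erez. Results of the type of Proposition \ref{away} are due to Taylor in the tame case; for versions that allow wild ramification see Holland and Wilson \cite{HW}, Yasuda \cite{Yasuda} and Kakde \cite{Kakde}. Our Euler product is a group ring version of the one in the usual proof of the Davenport-Hasse relation. The factorisation of resolvends in \S\ref{at section} is close to those of Agboola and McCulloh \cite[\S7]{AM} and of Agboola, Burns, Caputo and Kuang \cite[\S4]{ABCK}, and Tsang \cite{Tsang} has used duality and Galois conjugation to study wild resolvents for abelian groups.

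The step that we believe to be new is Proposition \ref{leading} and its application to Gauss sums. Its proof uses a construction of Greenberg \cite{Greenberg} and is similar in spirit to the use of the $q$-expansion principle by Deligne and Ribet \cite{DR}.

\section*{\large Part I: Group determinants}

This part is purely algebraic. We review the groups in which the main theorem is formulated and then prove the criteria that will allow us to recognise determinants.

We take $\QQ^c$ inside $\CC$ and write $\Omega_E$ for the absolute Galois group of a field $E$. For each prime $\ell$ we fix an embedding $\QQ^c\subset\QQ_\ell^c$.

For a finite group $\Gamma$, the set of irreducible characters is $\widehat\Gamma$ and the group of virtual characters is $R_\Gamma$. The central idempotent of $\chi\in\widehat\Gamma$ is $e_\chi$. A \emph{function} on $R_\Gamma$ will always be a homomorphism to $\QQ^{c\times}$ or to $\QQ_\ell^{c\times}$. Galois groups act on functions by $({}^\omega f)(\chi)=\omega(f(\omega^{-1}\circ\chi))$.

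If $m$ is a square matrix over a group ring of $\Gamma$, then $\Det(m)(\chi)$ is its determinant in a representation of character $\chi$. We write $m^\sharp$ for the matrix obtained by transposing $m$ and inverting all group elements, so that $\Det(m^\sharp)(\chi)=\Det(m)(\overline\chi)$.

\section{Relative $K$-groups and classgroups}\label{groups}

In this section $\Gamma$ has odd order. Then $\Det(\QQ[\Gamma]^\times)$ is the group of all $\Omega_\QQ$-invariant functions, by the Hasse-Schilling-Maass Norm Theorem. We set
\[
J(\Gamma):=\bigoplus_\ell \Det(\Ql[\Gamma]^\times)/\Det(\Zl[\Gamma]^\times).
\]

\subsection{Relative $K$-theory}

Following Agboola and Burns \cite[Th. 3.5, Rem. 3.8]{AB}, we identify
\begin{equation}\label{hom}
K_0(\ZZ[\Gamma],\QQ^c[\Gamma])=
\frac{J(\Gamma)\times\Hom(R_\Gamma,\QQ^{c\times})}{\{(f,f^{-1}): f\in\Det(\QQ[\Gamma]^\times)\}}.
\end{equation}
The pairs $(\lambda,1)$ form the subgroup $K_0(\ZZ[\Gamma],\QQ[\Gamma])$, and the summand of $J(\Gamma)$ at $\ell$ is $K_0(\Zl[\Gamma],\Ql[\Gamma])$. The boundary map $\delta_\Gamma$ sends $f$ to $(1,f)$. Its image is killed by the map $\partial^0\colon[X,\xi,Y]\mapsto[X]-[Y]$ to the reduced projective classgroup ${\rm Cl}(\Gamma)$.

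Let $X$ be a locally free $\ZZ[\Gamma]$-module and $\{x_i\}$ a $\QQ[\Gamma]$-basis of $\QQ\otimes X$. For each $\ell$ choose a matrix $\lambda_\ell$ that takes the column $(x_i)$ to a $\Zl[\Gamma]$-basis of $\Zl\otimes X$, and set $\lambda:=(\Det(\lambda_\ell))_\ell\in J(\Gamma)$. If $Y$ is free with basis $\{w_j\}$ and $\xi(x_i)=\sum_jm_{ij}w_j$, then
\begin{equation}\label{triple}
[X,\xi,Y]=(\lambda,\Det(m)).
\end{equation}

\subsection{Metric and hermitian structures}\label{structures}

Since $|\Gamma|$ is odd, the group $R^s_\Gamma$ of virtual symplectic characters consists of the elements $\chi+\overline\chi$ with $\chi\in R_\Gamma$. We write $f^s$ for the restriction of $f$ to $R_\Gamma^s$, and $|f|$ for $\chi\mapsto|f(\chi)|$.

The arithmetic classgroup $A(\Gamma)$ of \cite{CPT} and the extended hermitian classgroup ${\rm eHCl}(\Gamma)$, normalised as in \cite{BBH}, are the quotients of $J(\Gamma)\times\Hom(R_\Gamma,\RR_{>0}^\times)$ and $J(\Gamma)\times\Hom(R^s_\Gamma,\QQ^{c\times})$ by the images of the denominator in (\ref{hom}) under the respective maps
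\[
\Pi^{\rm met}_\Gamma\colon(\lambda,f)\mapsto(\lambda,|f|),\qquad
\Pi^{\rm herm}_\Gamma\colon(\lambda,f)\mapsto(\lambda,f^s).
\]
Both maps are therefore defined on $K_0(\ZZ[\Gamma],\QQ^c[\Gamma])$. The pairs with $\Omega_\QQ$-invariant second entry form Fr\"ohlich's hermitian classgroup ${\rm HCl}(\Gamma)\subseteq{\rm eHCl}(\Gamma)$.

\subsubsection{} Give $\CC[\Gamma]$ the hermitian form for which $\Gamma$ is orthonormal. For $\phi\in\widehat\Gamma$ let $W_\phi$ be the Wedderburn component of $\CC[\Gamma]$ of character $\phi(1)\overline\phi$, and let $\{v_k\}$ be an orthonormal basis of $W_\phi$. For $x\in\CC\otimes X$ and $v\in W_\phi$ put $x*v:=\sum_{g\in\Gamma}gx\otimes gv$. A $\Gamma$-invariant positive definite hermitian form $h$ on $\CC\otimes X$ induces metrics $h_\bullet$ on the top exterior powers of the spaces $(X\otimes W_\phi)^\Gamma$, and by definition
\begin{equation}\label{met def}
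[X,h_\bullet]=\Bigl(\lambda,\ \phi\mapsto\bigl\|{\textstyle\bigwedge_{i,k}}\,x_i*v_k\bigr\|^{1/\phi(1)}\Bigr)\in A(\Gamma).
\end{equation}

\subsubsection{} A non-degenerate $\QQ[\Gamma]$-valued hermitian form $t$ on $\QQ\otimes X$ has discriminant
\[
\Disc(X,t)=\bigl(\lambda,\Pf((t(x_i,x_j))_{i,j})\bigr)\in{\rm HCl}(\Gamma).
\]
The only property of the Pfaffian that we need is that $\Pf(mm^\sharp)=\Det(m)^s$ for every invertible matrix $m$ over $\QQ^c[\Gamma]$ (see \cite[Chap. II, \S\S3--4]{Fro2}).

\section{Criteria for group determinants}

Fix a prime $\ell$ and any finite group $\Gamma$. Let $\Lambda$ and $\calO^t$ be the valuation rings of the maximal unramified and the maximal tamely ramified extension of $\Ql$. For functions on $R_\Gamma$ we write
\[
f\sim f' \quad\text{if}\quad f/f'\in\Det(\calO^t[\Gamma]^\times).
\]
The regular representation shows that an element $u$ of $\calO^t[\Gamma]$ is a unit if and only if $\Det(u)(\chi)$ is an $\ell$-adic unit for all $\chi\in\widehat\Gamma$.

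The relation $\sim$ is useful because of Taylor's Fixed Point Theorem \cite[Chap. 8, Th. 1.1]{Taylor}.

\begin{theorem}[Taylor]\label{fixed}
If $f$ is $\Omega_\Ql$-invariant and $f\sim1$, then $f\in\Det(\Zl[\Gamma]^\times)$.
\end{theorem}

\subsection{Two elementary lemmas} Both of the following observations are well known.

\begin{lemma}\label{open}
Let $B$ be $\Zl$ or $\Lambda$. If $f$ is invariant under $\Omega_{B[1/\ell]}$ and its values are congruent to $1$ modulo $\ell^2|\Gamma|$, then $f\in\Det(B[\Gamma]^\times)$.
\end{lemma}

\begin{proof}
The element $z=\sum_{\chi\in\widehat\Gamma}\chi(1)^{-1}\log(f(\chi))e_\chi$ is Galois invariant and its coefficients are divisible by $\ell^2$. Hence $\exp(z)$ lies in $B[\Gamma]^\times$, and $\Det(\exp(z))=f$.
\end{proof}

\begin{lemma}\label{clifford}
Let $\Delta$ be an abelian normal subgroup of $\Gamma$ and let $\eta\in\widehat\Delta$ have stabiliser $\Gamma_\eta$. Assume that $\Gamma_\eta/\Delta$ is cyclic.
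\begin{itemize}
\item[(i)] The irreducible characters of $\Gamma$ above $\eta$ are the characters $\ind_{\Gamma_\eta}^\Gamma\theta$, where $\theta$ runs over the linear characters of $\Gamma_\eta$ that extend $\eta$.
\item[(ii)] Suppose that $\ell\nmid|\Delta|$ and that $u\in\calO^t[\Gamma_\eta]$ is such that each $\theta(u)$ is a unit. Let $f$ send each $\ind\theta$ to $\theta(u)$ and every other irreducible character to $1$. Then $f\sim1$.
\end{itemize}
\end{lemma}

\begin{proof}
The group $\Gamma_\eta/\ker(\eta)$ is cyclic modulo a central subgroup, and so is abelian. Claim (i) thus follows from Clifford's theorem. The idempotent $e_\eta\in\Lambda[\Delta]$ projects $\ind\theta$ onto a line on which $\Gamma_\eta$ acts by $\theta$, and it kills the irreducible representations not above $\eta$. Hence $f=\Det(1-e_\eta+ue_\eta)$.
\end{proof}

\subsection{Leading coefficients} The next result is the key to our approach.

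\begin{prop}\label{leading}
Let $\Theta$ be a power series in $\Lambda[\Gamma][[T]]$ such that, for every $\chi\in\widehat\Gamma$,
\[
\Det(\Theta)(\chi)=1+c(\chi)T^{\chi(1)}
\]
with $c(\chi)$ an $\ell$-adic unit. Then $c\in\Det(\Lambda[\Gamma]^\times)$.
\end{prop}

\begin{proof}
Being a coefficient of $\Det(\Theta)$, the function $c$ is invariant under $\Omega_{\Lambda[1/\ell]}$. By Lemma \ref{open} it is therefore enough to find, for each $N$, a unit $u$ of $\Lambda[\Gamma]$ with $\Det(u)\equiv c$ modulo $\ell^N$.

Let $\FF$ be the algebraically closed field $\Lambda/\ell$. For a commutative $\FF$-algebra $S$, the ring $W_N(S)$ of Witt vectors of length $N$ is an algebra over $W_N(\FF)=\Lambda/\ell^N$. We write $[\,\cdot\,]$ for the Teichm\"uller map. Choose a valuation ring $\Lambda'\subset\QQ_\ell^c$, finite and free over $\Lambda$, over which all irreducible representations of $\Gamma$ are realised. In Witt coordinates, the functors
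\[
X(S)=W_N(S)[\Gamma],\qquad Y(S)=\prod_{\chi\in\widehat\Gamma}W_N(S)\otimes_\Lambda\Lambda'
\]
are affine spaces over $\FF$, and their ring operations and the map $\Det\colon X\to Y$ are given by polynomials. The unit groups $X^\times$ and $Y^\times$ are open subvarieties and are algebraic groups. The image $H:=\Det(X^\times)$ is therefore closed in $Y^\times$ (see \cite[Cor. 1.4]{Borel}). Its closure $Z$ in $Y$ satisfies $HZ=Z$ and $Z\cap Y^\times=H$.

Consider the morphism $\beta\colon\mathbb{A}^1\to Y$ given by $\beta(t)=(1+c(\chi)[t]^{\chi(1)})_\chi$. Let $h$ be a polynomial on $Y$ that vanishes on $H$. Then $h\circ\Det$ is the zero polynomial, since $X^\times$ is dense in $X$. In $W_N(\FF[t]/t^n)$ one has $[t]^n=0$, so $\Theta([t])$ is a point of $X(\FF[t]/t^n)$, and its determinant is $\beta(t)$. Thus the polynomial $h(\beta(t))$ is divisible by $t^n$ for every $n$, and so is zero. This shows that $\beta$ takes its values in $Z$.

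For $s\in\FF^\times$ it follows that
\[
([s]^{\chi(1)}+c(\chi))_\chi=\Det([s])\cdot\beta(1/s)\in HZ=Z.
\]
As $Z$ is closed, the left hand side also lies in $Z$ when $s=0$. Hence the reduction of $c$ belongs to $Z\cap Y^\times=H$. Since units of $(\Lambda/\ell^N)[\Gamma]$ lift to units of $\Lambda[\Gamma]$, this gives the required $u$.
\end{proof}

\section*{\large Part II: The square root of the inverse different}

In this part we state the theorem of Bley, Burns and Hahn, prove two local results and then deduce the theorem from them.

\section{Galois-Gauss sums, resolvents and the element $\fra_{L/K}$}

\subsection{Galois-Gauss sums}

Let $E$ be a finite extension of $\QQ_p$, with maximal ideal $\frp_E$, absolute different $\frD_E$ and standard additive character $\Psi_E$. The reciprocity map $\rec$ sends uniformisers to arithmetic Frobenius elements. The Galois-Gauss sum $\tau(E,\cdot)$ is a function on the virtual characters of $\Omega_E$. For a number field $K$ one has $\tau(K,\chi)=\prod_v\tau(K_v,\chi_v)$, where $v$ runs over finite places and $\chi_v$ is the restriction of $\chi$ to a decomposition group. We use the following basic properties (see \cite[Chap. I, \S5 and Chap. III, \S\S2--3]{Frohlich}).

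\begin{itemize}
\item[(G1)] If $\theta$ is linear of conductor $\frp_E^n$ and $c$ generates $\frp_E^n\frD_E$, then
\[
\tau(E,\theta)=\sum_{x\in\calO_E^\times/U_E^{(n)}}\theta(\rec(x/c))\Psi_E(x/c).
\]
\item[(G2)] $\tau$ is invariant under induction of virtual characters of degree zero.
\item[(G3)] $\tau(E,\chi+\overline\chi)$ is $\det_\chi(\rec(-1))$ times the norm of the conductor of $\chi$.
\item[(G4)] For $\omega\in\Omega_\QQ$ the values of ${}^\omega\tau(E,\cdot)/\tau(E,\cdot)$ are roots of unity. Globally one has ${}^\omega\tau(K,\cdot)=\tau(K,\cdot)\Det(\Ver\omega)$, where $\Ver\colon\Omega_\QQ\to\Omega_K^{\rm ab}$ is the transfer.
\item[(G5)] The square of $\tau_K:=\tau(\QQ,\ind_K^\QQ\mathbf 1)$ is the discriminant $d_K$.
\end{itemize}

The unramified characteristic $y(E,\cdot)$ is the function that sends a ramified irreducible character to $1$, and an unramified one $\chi$ to $-\chi(\sigma)$, with $\sigma$ a Frobenius element. For a Galois extension of number fields $L/K$ one sets $y(K,\chi)=\prod_{v\mid d_L}y(K_v,\chi_v)$. These functions are $\Omega_\QQ$-invariant and their values are roots of unity.

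Now let $F/E$ be a Galois extension of odd degree, of either local fields or number fields, with group $\Gamma$. For $a\in\{1,2\}$ the Adams operator is given by $\psi_a\chi(g)=\chi(g^a)$. It agrees on $R_\Gamma$ with a Galois automorphism that raises $|\Gamma|$-th roots of unity to the power $a$. It thus permutes $\widehat\Gamma$, commutes with induction and restriction, and satisfies $\det_{\psi_a\chi}=\det_\chi^a$. We set
\[
\tau'(E,\chi):=\tau(E,\chi)/y(E,\chi),\qquad \tau^*_{F/E}(\chi):=\tau'(E,\psi_2\chi-\chi).
\]
In \cite{BBH} the latter function is written $(\psi_{2,*}-1)(\tau'_{F/E})$.

\subsection{Resolvents}\label{resolvents}

Let $F/E$ be as above, with $E$ finite over $Q\in\{\QQ,\Ql\}$. The resolvend of $x\in F$ is $r(x):=\sum_{g\in\Gamma}g(x)g^{-1}\in F[\Gamma]$. The map $r$ is $E[\Gamma]$-linear and
\begin{equation}\label{trace}
r(x)r(x')^\sharp=\sum_{g\in\Gamma}\tr_{F/E}(x\cdot g(x'))g.
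\end{equation}
In particular, $r(b)$ is invertible if $F=E[\Gamma]b$.

Choose a set $\Sigma$ of embeddings $F\to Q^c$ that contains exactly one extension of each $Q$-embedding of $E$. Letting embeddings act on coefficients, we define the norm resolvent
\[
\calN_b:=\prod_{\iota\in\Sigma}\Det(\iota(r(b))).
\]
For $g\in\Gamma$ one has $(\iota g)(r(b))=\iota(r(b))g$. A change of $\Sigma$ therefore multiplies $\calN_b$ by an element of $\Det(\Gamma)$. Applied to $\omega\Sigma$ this gives, by the definition of the transfer,
\begin{equation}\label{action}
{}^\omega\calN_b=\calN_b\cdot\Det(\Ver\omega)\qquad(\omega\in\Omega_Q).
\end{equation}

\subsection{Statement of the main result}

Let $L/K$ be a Galois extension of number fields of odd degree, with group $G$, that is weakly ramified. This means that all second ramification groups in the lower numbering are trivial. Erez \cite[Th. 1]{Erez} has shown that $\calA_{L/K}$ is then locally free over $\calO_K[G]$. In its local form, his result says that $\calA_{F/E}$ is free of rank one over $\calO_E[\Gamma]$ for every weakly ramified Galois extension $F/E$ of $p$-adic fields of odd degree.

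Let $H_L$ be the free abelian group on symbols $w_\iota$, one for each embedding $\iota\colon L\to\QQ^c$, with $gw_\iota=w_{\iota g^{-1}}$. The map $x\mapsto\sum_\iota\iota(x)w_\iota$ extends to an isomorphism $\kappa_L\colon\QQ^c\otimes L\to\QQ^c\otimes H_L$. With $\tau_K^G(\chi):=\tau_K^{\chi(1)}$, one defines
\[
\fra_{L/K}:=[\calA_{L/K},\kappa_L,H_L]-\delta_G(\tau_K^G\cdot\tau^*_{L/K})\in K_0(\ZZ[G],\QQ^c[G]).
\]

Let $h_L$ be the pullback through $\kappa_L$ of the hermitian form on $\CC\otimes H_L$ for which the $w_\iota$ are orthonormal, and set $t_{L/K}(x,x'):=\sum_{g\in G}\tr_{L/\QQ}(x\cdot g(x'))g$. Let $\calW^\QQ_{L/K}$ be the set of residue characteristics of the places that ramify wildly in $L/K$.

The following is \cite[Th. 5.2]{BBH} (Theorem 5.1 of the preprint). We prove it in \S\ref{proof section}.

\begin{theorem}[Bley, Burns and Hahn]\label{main}
For every weakly ramified Galois extension of number fields $L/K$ of odd degree, with group $G$, the following hold.
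\begin{itemize}
\item[(i)] $\fra_{L/K}$ lies in the subgroup $\bigoplus_{\ell\in\calW^\QQ_{L/K}}K_0(\Zl[G],\Ql[G])_{\rm tor}$ of $K_0(\ZZ[G],\QQ[G])$. In particular, it vanishes when $L/K$ is tame.
\item[(ii)] $[\calA_{L/K},h_{L,\bullet}]=\Pi_G^{\rm met}(\fra_{L/K})+\varepsilon^{\rm met}_{L/K}$ in $A(G)$, where
\[
\varepsilon^{\rm met}_{L/K}=\bigl(1,\ \phi\mapsto(|G|^{[K:\QQ]}|d_K|)^{\phi(1)/2}\,|\tau(K,\psi_2\phi-\phi)|\bigr).
\]
\item[(iii)] $\Disc(\calA_{L/K},t_{L/K})=\Pi_G^{\rm herm}(\fra_{L/K})+\varepsilon^{\rm herm}_{L/K}$ in ${\rm HCl}(G)$, where
\[
\varepsilon^{\rm herm}_{L/K}=\bigl(1,\ \phi\mapsto d_K^{\phi(1)/2}\,\tau(K,\psi_2\phi-\phi)\bigr).
\]
\item[(iv)] $\partial^0(\fra_{L/K})=[\calA_{L/K}]$ in ${\rm Cl}(G)$.
\end{itemize}
\end{theorem}

\section{Local results}

In this section $F/E$ is a weakly ramified Galois extension of $p$-adic fields of odd degree. We write $\Gamma\supseteq I\supseteq P$ for its Galois group and its inertia and wild inertia subgroups, set $e:=[I:P]$ and fix a Frobenius element $\sigma\in\Gamma$. The residue field $k$ of $E$ has $q$ elements, $k^c$ is an algebraic closure of the residue field of $F$, and $k_n\subset k^c$ is the extension of $k$ of degree $n$. An irreducible character of $\Gamma$ is \emph{tame} if it factors through $\Gamma/P$, and \emph{wild} otherwise.

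\subsection{Characters and their Gauss sums}\label{characters}

\subsubsection{} If $\pi$ is a uniformiser of $F$, then $s\mapsto s(\pi)/\pi$ identifies $I/P$ with the group $\mu_e\subset k^{c\times}$, and $\sigma$ acts on this group by $s\mapsto s^q$. As the ramification is weak, $P$ embeds in $\frp_F/\frp_F^2$, and $I/P$ acts on it by multiplication (see \cite[Chap. IV, Prop. 7 and 9]{Serre}). So $P$ is an elementary abelian $p$-group, and $s-1$ is bijective on $P$ for each $s\neq1$ in $I/P$. It follows that
\begin{equation}\label{stabiliser}
\Gamma_\eta\cap I=P\quad\text{for every non-trivial }\eta\in\widehat P.
\end{equation}

Since $\Gamma/I$ is cyclic, Lemma \ref{clifford} therefore applies in two situations: to any $\eta\in\widehat I$ when $P=1$, and to any non-trivial $\eta\in\widehat P$. In either case let $E_\eta$ be the fixed field of $\Gamma_\eta$ and let $\chi=\ind\theta$ lie above $\eta$. By (G2) one has
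\begin{equation}\label{induction}
\tau'(E,\psi_a\chi)=n_\eta\cdot\tau'(E_\eta,\theta^a),\qquad n_\eta:=\tau(E,\ind_{\Gamma_\eta}^\Gamma\mathbf 1).
\end{equation}
(If $\eta\neq1$, both unramified characteristics are $1$. If $\eta=1$, then $E_\eta=E$.) Since $|\Gamma|$ is odd, $\ind\mathbf 1$ has the form $\mathbf 1+\rho+\overline\rho$. So (G3) shows that $n_\eta$ is a power of $p$, and is $1$ if $E_\eta/E$ is unramified.

\subsubsection{} Suppose that $P=1$, so that $I=\mu_e$. Fix a generator $c$ of $\frp_E\frD_E$ and let $\Psi$ be the non-trivial character $x\mapsto\Psi_E(x/c)$ of $k$. If $\eta\in\widehat I$ and $\eta^{q^n}=\eta$, we define a character $\eta_n$ of $k_n^\times$ and a classical Gauss sum by
\[
\eta_n(x):=\eta(z^{1-q^n})\quad(z\in k^c,\ z^e=x),\qquad
g_n(\eta):=\sum_{x\in k_n^\times}\eta_n(x)\Psi(\tr_{k_n/k}x).
\]
The character $\eta_{nm}$ is the composite of $\eta_n$ with the norm. The Davenport-Hasse relation \cite[Chap. 11, \S4]{IR} therefore reads
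\begin{equation}\label{DH}
-g_{nm}(\eta)=(-g_n(\eta))^m.
\end{equation}

Let $\chi=\ind\theta$ lie above $\eta$ and put $d:=\chi(1)$, so that $E_\eta/E$ is unramified of degree $d$. For a unit $x$ of $E_\eta$, the automorphism $\rec(x)$ multiplies a $(q^d-1)$-th root of a uniformiser by the Teichm\"uller representative of $x^{-1}$. Hence $\theta\circ\rec$ is given on units by $\eta_d$, and (G1) gives $\tau'(E_\eta,\theta)=\theta(\rec c)^{-1}g_d(\eta)$. The factor $y$ makes this true for $\eta=1$ as well, since $g_1(1)=-1$.

As $d$ is odd, $\det_\chi$ is the composite of $\theta$ with the transfer. So $\theta(\rec c)=\det_\chi(\gamma)$, where $\gamma\in\Gamma$ lifts the image of $c$ under the reciprocity map of $E$. We conclude that
\begin{equation}\label{tame formula}
\tau'(E,\psi_a\chi)=\Det(\gamma^{-a})(\chi)\cdot g_d(\eta^a).
\end{equation}

\subsection{Primes different from the residue characteristic}

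\begin{prop}\label{away}
If $\ell\neq p$, then $\tau^*_{F/E}\sim1$.
\end{prop}

\begin{proof}
We show that $\chi\mapsto\tau'(E,\psi_a\chi)$ is $\sim1$ for each $a\in\{1,2\}$. Note that $\Lambda$ contains all roots of unity of $p$-power order.

Assume first that $P=1$. Choose one element $x$ from each Frobenius orbit in $k^{c\times}$. If $x$ has degree $n$ over $k$, choose $z$ with $z^e=x$. Then $z^{1-q^n}$ lies in $\mu_e=I$, and we set
\[
\gamma_x:=z^{a(1-q^n)}\sigma^n\in\Gamma,\qquad\text{so that}\quad \gamma_x^m=z^{a(1-q^{nm})}\sigma^{nm}.
\]
Taking the factors in order of increasing degree, define
\[
\Theta:=\prod_x\bigl(1-\Psi(\tr_{k_n/k}x)\gamma_xT^n\bigr)^{-1}\in\Lambda[\Gamma][[T]].
\]

Let $\chi=\ind\theta$ be an irreducible character of degree $d$ above $\eta$, and write $N=nm$. The formula for an induced character shows that $\chi(\gamma_x^m)$ vanishes unless $d\mid N$, in which case it is $\theta(\sigma^N)\sum_{i=0}^{d-1}\eta_N(x^{q^i})^a$. The orbit of $x$ has $n$ elements, and the orbits with $n\mid N$ partition $k_N^\times$. Hence
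\begin{align*}
\log\Det(\Theta)(\chi)
&=\sum_x\sum_{m\ge1}\Psi(\tr_{k_{nm}/k}x)\chi(\gamma_x^m)\frac{T^{nm}}m
=\sum_{d\mid N}d\,\theta(\sigma^N)g_N(\eta^a)\frac{T^N}N\\
&=\log\bigl(1+\theta(\sigma^d)g_d(\eta^a)T^d\bigr),
\end{align*}
where the last equality is (\ref{DH}). Now $\theta(\sigma^d)=\Det(\sigma)(\chi)$, and $g_d(\eta^a)$ divides $q^d$ and so is an $\ell$-adic unit. Proposition \ref{leading} thus shows that $\chi\mapsto g_d(\eta^a)$ belongs to $\Det(\Lambda[\Gamma]^\times)$. By (\ref{tame formula}), this settles the case $P=1$.

In general, $\Lambda[\Gamma/P]$ is a direct factor of $\Lambda[\Gamma]$. So the case just treated, applied to $F^P/E$, deals with the tame characters, and we may treat the wild characters one $\Gamma$-orbit of $\eta\in\widehat P\setminus\{1\}$ at a time. For fixed $\eta$ the characters $\theta^a$ agree on the inertia subgroup $P$ of $\Gamma_\eta$, and so have the same conductor. By (G1) and (\ref{induction}) one then has $\tau'(E,\psi_a\ind\theta)=\theta(u)$ for a single element
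\[
u=n_\eta\sum_x\Psi_{E_\eta}(x/c')\rec(x/c')^a\in\Lambda[\Gamma_\eta].
\]
Here $x$ and $c'$ are as in (G1) for $E_\eta$, and the values of $\rec$ are lifted arbitrarily to $\Gamma_\eta$. Each $\theta(u)$ divides a power of $p$ by (G3). Lemma \ref{clifford}(ii) now completes the proof.
\end{proof}

\subsection{The residue characteristic}\label{at section}

We now take $\ell=p$ and $F\subset\QQ_\ell^c$, and write $\nu$ for the valuation of $\QQ_\ell^c$ with $\nu(\ell)=1$.

\begin{prop}\label{at}
There is a generator $b$ of the $\calO_E[\Gamma]$-module $\calA:=\calA_{F/E}$ with the following properties.
\begin{itemize}
\item[(i)] If $F/E$ is tame, then $\calN_b\sim\tau^*_{F/E}$.
\item[(ii)] In all cases, the values of $\calN_b/\tau^*_{F/E}$ are $\ell$-adic units.
\end{itemize}
\end{prop}

\begin{proof}
We begin by removing the unramified part of the resolvend. Set $F_0:=F^I$ and write $r_0$ for the resolvend map of $F/F_0$. Let $b$ generate $\calA$ over $\calO_E[\Gamma]$, and let $b_0$ generate $\calA=\calA_{F/F_0}$ over $\calO_{F_0}[I]$. For $g$ in a set of representatives of $\Gamma/I$ write $g(b)=u_gb_0$ with $u_g\in\calO_{F_0}[I]$. Then
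\begin{equation}\label{factor}
r(b)=\sum_gg^{-1}r_0(g(b))=u\cdot r_0(b_0),\qquad u:=\sum_gg^{-1}u_g.
\end{equation}
Since $F_0/E$ is unramified, $\alpha\otimes x\mapsto\sum_gg^{-1}\otimes\alpha g(x)$ is an isomorphism of $\calO_{F_0}[\Gamma]$-modules
\[
\calO_{F_0}\otimes_{\calO_E}\calA\cong\calO_{F_0}[\Gamma]\otimes_{\calO_{F_0}[I]}\calA.
\]
It sends the free generator $1\otimes b$ to $u$ times the free generator $1\otimes b_0$. So $u$ is a unit of $\calO_{F_0}[\Gamma]$.

\smallskip
To prove (i) we assume $P=1$ and set $W:=\Lambda\cap F$. Choose uniformisers $\varpi$ of $E$ and $\pi$ of $F$ such that $\pi^e/\varpi$ is a root of unity of order prime to $\ell$. Then $g(\pi)/\pi$ is a root of unity in $W$ for all $g\in\Gamma$, and $\xi(s):=s(\pi)/\pi$ generates $\widehat I$. The powers $\pi^j$ with $|j|<e/2$ form an $\calO_{F_0}$-basis of $\calA$, and $I$ acts on them through the distinct characters $\xi^j$. We may therefore take
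\[
b_0=\frac1e\sum_{|j|<e/2}\pi^j,\qquad\text{for which}\quad r_0(b_0)=\sum_{|j|<e/2}\pi^je_{\xi^j}.
\]
The module $W[I]b_0=\bigoplus_jW\pi^j$ is $\Gamma$-stable and surjects onto $\calA/\varpi\calA$. By Nakayama's Lemma we can choose $b$ inside it. Then $u\in W[\Gamma]$, and so (\ref{factor}) gives
\[
\calN_b\sim\calN^0:=\prod_{\iota\in\Sigma}\Det(\iota(r_0(b_0))).
\]

Write $q=\ell^f$ and let $\varphi$ be the absolute Frobenius of $W$. After composing with powers of $\sigma$, we may assume that each $\iota\in\Sigma$ restricts on $W$ to $\varphi^{-i}$ for some $i$ with $0\le i<f$. Let $\pi_i$ be the product of the elements $\iota(\pi)$ over those $\iota$ that belong to a given $i$. Up to a root of unity in $W$, the element $\pi_i^e$ is a conjugate of the norm of $\varpi$ to the maximal absolutely unramified subfield of $E$. Thus $\pi_i^e\in\ell\Lambda^\times$, so that $\pi_i\in\calO^t$ and $\nu(\pi_i)=1/e$.

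Let $\{x\}$ and $\langle x\rangle$ be the representatives of $x$ modulo $\ZZ$ in $[0,1)$ and $[-\frac12,\frac12)$. If $\chi\in\widehat\Gamma$ has degree $d$ and lies above $\eta=\xi^j$, then $\chi|_I=\sum_{n=0}^{d-1}\xi^{jq^n}$. Reading the index of $\pi_i$ modulo $f$, we obtain
\[
\calN^0(\chi)=\prod_{i=0}^{fd-1}\pi_i^{e\langle\ell^ij/e\rangle},\qquad
\nu(\calN^0(\chi))=\sum_{i=0}^{fd-1}\langle\ell^ij/e\rangle.
\]
On the other hand, $\eta_d$ is the power $-j(q^d-1)/e$ of the Teichm\"uller character of $k_d$. So $g_d(\eta)$ lies in $\calO^t$, and Stickelberger's theorem \cite[\S6.2]{Washington} states that
\[
\nu(g_d(\eta))=\sum_{i=0}^{fd-1}\{\ell^ij/e\}.
\]
Since $\{2x\}-\{x\}=\langle x\rangle$, the element $\calN^0(\chi)g_d(\eta)/g_d(\eta^2)$ is a unit of $\calO^t$. It is the same for all $\chi$ above $\eta$. Lemma \ref{clifford}(ii), applied to a scalar for each $\Gamma$-orbit in $\widehat I$, shows that this function of $\chi$ is $\sim1$. In view of (\ref{tame formula}), this proves (i).

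\smallskip
Turning to (ii), we note that a change of $b$ multiplies $r(b)$ by a unit of $\calO_E[\Gamma]$. So the assertion does not depend on $b$.

By Hilbert's formula, $\calA=\frp_F^i$ with $i=1-|P|(e+1)/2$, and the different of $F/F^P$ has exponent $2|P|-2$. The ideal $\tr_{F/F^P}(\calA)$ therefore has exponent $\lfloor(i+2|P|-2)/|P|\rfloor=(1-e)/2$, and so equals $\calA_{F^P/E}$. Thus $\tr_{F/F^P}(b)$ generates $\calA_{F^P/E}$. Its resolvend is the image of $r(b)$ in $F[\Gamma/P]$, and so (ii) follows from (i) for tame characters.

Finally, let $\chi$ be a wild character, lying above $\eta\in\widehat P$. We claim that the numbers
\[
\nu(\calN_b(\chi))\quad\text{and}\quad\nu(\tau'(E,\chi))
\]
depend only on $\eta$. By (\ref{factor}) the first depends only on $\chi|_I$, which vanishes outside $P$ by (\ref{stabiliser}) and is the sum of the conjugates of $\eta$ on $P$. For the second we use (\ref{induction}): two choices of $\theta$ differ by an unramified character, and by (G1) this changes $\tau(E_\eta,\theta)$ by a root of unity.

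By (\ref{action}) and (G4), both numbers are also unchanged when $\chi$ is conjugated by $\Omega_\Ql$. But $\eta$ has order $\ell$, which is odd, and so $\eta$, $\eta^2$ and $\eta^{-1}$ are conjugate over $\Ql$. It follows that
\[
\nu(\tau^*_{F/E}(\chi))=0\quad\text{and}\quad 2\nu(\calN_b(\chi))=\nu(\calN_b(\chi+\overline\chi)).
\]
Since $\calA$ is self-dual for the trace form, (\ref{trace}) shows that $r(b)r(b)^\sharp$ is a unit of $\calO_E[\Gamma]$. Hence $\nu(\calN_b(\chi+\overline\chi))=0$, and (ii) is proved.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{proof section}

\subsection{An explicit representative}

Fix a generator $b$ of $L$ over $K[G]$, a set $\Sigma$ as in \S\ref{resolvents} and a $\ZZ$-basis $\{a_i\}$ of $\calO_K$. By (G5) we can arrange, by changing the sign of $a_1$, that $\det(\iota(a_i))_{i,\iota\in\Sigma}=\tau_K$. The elements $x_i:=a_ib$ form a $\QQ[G]$-basis of $L$ and the elements $w_\iota$ with $\iota\in\Sigma$ form a $\ZZ[G]$-basis of $H_L$. Since $\kappa_L(x)=\sum_{\iota\in\Sigma}\iota(r(x))w_\iota$, the matrix $m$ of $\kappa_L$ in these bases satisfies
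\begin{equation}\label{matrix}
m_{i\iota}=\iota(a_i)\,\iota(r(b)),\qquad \Det(m)=\tau_K^G\cdot\calN_b.
\end{equation}

For each finite place $v$ of $K$ fix a place $w$ of $L$ above $v$, with decomposition group $G_w$, and a generator $b_w$ of $\calA_{L_w/K_v}$ as in Proposition \ref{at}. Let $b_\ell\in\Ql\otimes L$ have component $b_w$ at each chosen place $w$ above $\ell$, and $0$ at the other places. Then $\{a_ib_\ell\}$ is a $\Zl[G]$-basis of $\Zl\otimes\calA_{L/K}$.

Extending $r$ and each $\iota$ by $\Ql$-linearity, we obtain a function $\calN_{b_\ell}$, and (\ref{matrix}) holds with $b_\ell$ and $\lambda_\ell m$ in place of $b$ and $m$. So $\Det(\lambda_\ell)=\calN_{b_\ell}/\calN_b$, and (\ref{triple}) gives
\[
\fra_{L/K}=\bigl((\calN_{b_\ell}/\calN_b)_\ell,\ \calN_b/\tau^*_{L/K}\bigr).
\]
Because $\det_{\psi_2\chi-\chi}=\det_\chi$, property (G4) and (\ref{action}) show that $\calN_b/\tau^*_{L/K}$ is $\Omega_\QQ$-invariant. The relation in (\ref{hom}) therefore yields
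\begin{equation}\label{rep}
\fra_{L/K}=((f_\ell)_\ell,1),\qquad f_\ell:=\calN_{b_\ell}/\tau^*_{L/K}\in\Det(\Ql[G]^\times).
\end{equation}

\subsection{Claim (i)}

By (\ref{rep}), $\fra_{L/K}$ lies in $K_0(\ZZ[G],\QQ[G])$ and its component at $\ell$ is the class of the $\Omega_\Ql$-invariant function $f_\ell$.

We regard functions on $R_{G_w}$ as functions on $R_G$ by restricting characters. This respects $\sim$, since $\calO^t[G_w]\subseteq\calO^t[G]$. At the cost of an element of $\Det(G)$, we may compute $\calN_{b_\ell}$ with embeddings that induce the chosen places $w$. Hence $\calN_{b_\ell}\sim\prod_{v\mid\ell}\calN_{b_w}$. Also $\tau^*_{L/K}=\prod_{v\mid d_L}\tau^*_{L_w/K_v}$, whilst for $v\nmid d_L$ the function $\tau^*_{L_w/K_v}$ is the determinant of an inverse Frobenius element. Proposition \ref{away} removes the factors with $v\nmid\ell$, and we find that
\[
f_\ell\sim\prod_{v\mid\ell}\calN_{b_w}/\tau^*_{L_w/K_v}.
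\]

If $\ell\notin\calW_{L/K}^\QQ$, then $f_\ell\sim1$ by Proposition \ref{at}(i). The class of $f_\ell$ then vanishes by Theorem \ref{fixed}.

For any $\ell$, the values of $f_\ell$ are units by Proposition \ref{at}(ii). They lie in a finite extension of $\Ql$, so some power of $f_\ell$ is congruent to $1$ modulo $\ell^2|G|$. By Lemma \ref{open} the class of $f_\ell$ has finite order. This proves (i).

\subsection{Claims (ii), (iii) and (iv)}

Since $\kappa_L$ is an isometry, we can evaluate (\ref{met def}) in $H_L\otimes W_\phi$. There the $[K:\QQ]\phi(1)^2$ vectors $w_\iota*v_k$ with $\iota\in\Sigma$ are orthogonal, each of length $|G|^{1/2}$, and
\[
\kappa_L(x_i)*v=\sum_{\iota\in\Sigma}w_\iota*(m_{i\iota})^\sharp v.
\]
The transition matrix from $\{w_\iota*v_k\}$ to $\{\kappa_L(x_i)*v_k\}$ thus has determinant $\Det(m^\sharp)(\phi(1)\overline\phi)=\Det(m)(\phi)^{\phi(1)}$. Hence
\[
[\calA_{L/K},h_{L,\bullet}]=\Pi_G^{\rm met}([\calA_{L/K},\kappa_L,H_L])+\bigl(1,\ \phi\mapsto|G|^{[K:\QQ]\phi(1)/2}\bigr).
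\]
Claim (ii) follows from the definition of $\fra_{L/K}$, since $|\tau_K|=|d_K|^{1/2}$ and $|y(K,\cdot)|=1$.

By (\ref{trace}) and (\ref{matrix}), the matrix $(t_{L/K}(x_i,x_j))$ is $mm^\sharp$. Its Pfaffian is $\Det(m)^s$, and so
\[
\Disc(\calA_{L/K},t_{L/K})=\Pi_G^{\rm herm}([\calA_{L/K},\kappa_L,H_L])
=\Pi_G^{\rm herm}(\fra_{L/K})+\bigl(1,(\tau_K^G\tau^*_{L/K})^s\bigr).
\]
For $\phi=\chi+\overline\chi$ one has $\tau_K^{\phi(1)}=d_K^{\phi(1)/2}$ and $y(K,\phi)=|y(K,\chi)|^2=1$, and likewise $y(K,\psi_2\phi)=1$. So the last term is $\varepsilon_{L/K}^{\rm herm}$. The discriminant lies in ${\rm HCl}(G)$, and by (\ref{rep}) so does $\Pi_G^{\rm herm}(\fra_{L/K})$. The equality therefore holds in that group, which proves (iii).

Claim (iv) holds because $H_L$ is free and $\partial^0\circ\delta_G=0$. The proof of Theorem \ref{main} is now complete. \qed

\begin{remark}
Theorem \ref{fixed} and Proposition \ref{leading} are needed only to show that the components at primes outside $\calW_{L/K}^\QQ$ vanish. To see that $\fra_{L/K}$ is rational and of finite order, one can replace Proposition \ref{away} by the observation that the values of $\tau^*_{F/E}$ are units away from $p$.
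\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} A. Agboola, D. Burns,
\newblock On twisted forms and relative algebraic $K$-theory,
\newblock Proc. London Math. Soc. \textbf{92} (2006) 1--28.

\bibitem{ABCK} A. Agboola, D. Burns, L. Caputo, Y. Kuang,
\newblock On the square root of the inverse different,
\newblock arXiv:1803.09392.

\bibitem{AM} A. Agboola, L. R. McCulloh,
\newblock On the relative Galois module structure of rings of integers in tame extensions,
\newblock Algebra Number Theory \textbf{12} (2018) 1823--1886.

\bibitem{BBH} W. Bley, D. Burns, C. Hahn,
\newblock On refined metric and hermitian structures in arithmetic, I: Galois-Gauss sums and weak ramification,
\newblock Ann. K-Theory \textbf{5} (2020) 79--140; arXiv:1806.02235.

\bibitem{Borel} A. Borel,
\newblock Linear Algebraic Groups, 2nd edition,
\newblock Graduate Texts in Math. \textbf{126}, Springer, 1991.

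\bibitem{BreuPhd} M. Breuning,
\newblock Equivariant epsilon constants for Galois extensions of number fields and $p$-adic fields,
\newblock PhD thesis, King's College London, 2004.

\bibitem{Breuning} M. Breuning,
\newblock Equivariant local epsilon constants and \'etale cohomology,
\newblock J. London Math. Soc. \textbf{70} (2004) 289--306.

\bibitem{Burns} D. Burns,
\newblock Equivariant Whitehead torsion and refined Euler characteristics,
\newblock in CRM Proceedings and Lecture Notes \textbf{36}, Amer. Math. Soc., 2004.

\bibitem{CPT} T. Chinburg, G. Pappas, M. J. Taylor,
\newblock $\epsilon$-constants and equivariant Arakelov-Euler characteristics,
\newblock Ann. Sci. \'Ec. Norm. Sup. \textbf{35} (2002) 307--352.

\bibitem{DR} P. Deligne, K. Ribet,
\newblock Values of abelian $L$-functions at negative integers over totally real fields,
\newblock Invent. Math. \textbf{59} (1980) 227--286.

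\bibitem{Erez} B. Erez,
\newblock The Galois structure of the square root of the inverse different,
\newblock Math. Z. \textbf{208} (1991) 239--255.

\bibitem{Frohlich} A. Fr\"ohlich,
\newblock Galois Module Structure of Algebraic Integers,
\newblock Springer, 1983.

\bibitem{Fro2} A. Fr\"ohlich,
\newblock Classgroups and Hermitian Modules,
\newblock Birkh\"auser, 1984.

\bibitem{Greenberg} M. J. Greenberg,
\newblock Schemata over local rings,
\newblock Ann. Math. \textbf{73} (1961) 624--648.

\bibitem{HW} D. Holland, S. M. J. Wilson,
\newblock Factor equivalence of rings of integers and Chinburg's invariant in the defect class group,
\newblock J. London Math. Soc. \textbf{49} (1994) 417--441.

\bibitem{IR} K. Ireland, M. Rosen,
\newblock A Classical Introduction to Modern Number Theory, 2nd edition,
\newblock Graduate Texts in Math. \textbf{84}, Springer, 1990.

\bibitem{Kakde} M. Kakde,
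\newblock Kato's local epsilon conjecture: $l\neq p$ case,
\newblock arXiv:1301.2333.

\bibitem{Kuang} Y. Kuang,
\newblock On Galois-Gauss sums and the square root of the inverse different,
\newblock arXiv:2210.10347.

\bibitem{Serre} J.-P. Serre,
\newblock Local Fields,
\newblock Graduate Texts in Math. \textbf{67}, Springer, 1979.

\bibitem{Taylor81} M. J. Taylor,
\newblock On Fr\"ohlich's conjecture for rings of integers of tame extensions,
\newblock Invent. Math. \textbf{63} (1981) 41--79.

\bibitem{Taylor} M. J. Taylor,
\newblock Classgroups of Group Rings,
\newblock London Math. Soc. Lecture Note Series \textbf{91}, Cambridge Univ. Press, 1984.

\bibitem{Tsang} C. Tsang,
\newblock Galois module structure of the square root of the inverse different over maximal orders,
\newblock arXiv:1607.07214.

\bibitem{Washington} L. C. Washington,
\newblock Introduction to Cyclotomic Fields, 2nd edition,
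\newblock Graduate Texts in Math. \textbf{83}, Springer, 1997.

\bibitem{Yasuda} S. Yasuda,
\newblock Local constants in torsion rings,
\newblock J. Math. Sci. Univ. Tokyo \textbf{16} (2009) 125--197.

\end{thebibliography}

\end{document}
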